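\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\MinMM}{\textsf{MinMM}}
\newcommand{\MaxMM}{\textsf{MaxMM}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\QP}{\mathrm{QP}}
\newcommand{\SUBEXP}{\mathrm{SUBEXP}}
\DeclareMathOperator{\er}{er}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\gen}{gen}
\DeclareMathOperator{\fvs}{fvs}
\DeclareMathOperator{\mas}{mas}

\title{Stronger Hardness of Approximation for Morse Matching\\ in Dimension Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

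\begin{abstract}
A Morse matching replaces a cell complex by a smaller one of the same homotopy type. One may try to minimize the number of unmatched cells (Min-Morse Matching) or to maximize the number of matched cells (Max-Morse Matching). Bauer and Rathod proved the first inapproximability results for both problems. We study dimension two, the lowest dimension in which the problems are hard.

We show that, unless $\NP\subseteq\SUBEXP$, there is a constant $C$ such that Min-Morse Matching cannot be approximated within a factor of $n/2^{C\sqrt{\log n\log\log n}}=n^{1-o(1)}$ on contractible simplicial $2$-complexes with $n$ simplices. The best published lower bound in this dimension is $2^{\log^{1-\epsilon}n}$, and the best upper bound is $O(n/\log n)$. For Max-Morse Matching on simplicial $2$-complexes, we improve the NP-hardness factor from $1-\frac1{4914}$ to $1-\frac1{324}$. For regular cell complexes with $n$ cells, we determine the exact exponent of approximability: the factor $n^{-1/2}$ is achievable in all dimensions, while $n^{-1/2+\epsilon}$ is NP-hard already in dimension two.
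\end{abstract}

\section{Introduction}

In Forman's discrete Morse theory~\cite{Fo98}, a gradient vector field on a regular cell complex pairs some of the cells with facets, subject to an acyclicity condition. Chari~\cite{Ch00} described these pairings as acyclic matchings in the Hasse diagram, now known as \emph{Morse matchings}. The unmatched cells are called \emph{critical}, and the complex is homotopy equivalent to a CW complex with one cell for each of them.

\subsection{Motivation}

Morse matchings are used to shrink a complex before computing its homology or persistent homology; see, for example,~\cite{MN13}. The remaining work depends on the number of critical cells. Minimizing this number is NP-hard~\cite{EG96,JP06}, so one asks how close to the optimum an efficient algorithm can come.

Dimension two has a special position. Collapsibility of $3$-complexes is NP-complete~\cite{Tan16}, which makes it hard even to recognize the optimum value $1$. Collapsibility of $2$-complexes can be decided greedily. A large gap in dimension two must therefore have a different origin, and it must survive the removal of any small part of the complex.

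\subsection{The Morse Matching Problems}

The input is a finite complex $\K$, given by its Hasse diagram, and $n$ denotes its number of cells. In \MinMM{} we seek a Morse matching with as few critical cells as possible, and we write $\crit(\K)$ for the optimum. In \MaxMM{} we seek a Morse matching with as many pairs as possible, and we write $\mu(\K)$ for the optimum. Thus $\crit(\K)+2\mu(\K)=n$. Approximation factors are at least $1$ for \MinMM{} and at most $1$ for \MaxMM.

\subsection{Related work}

Joswig and Pfetsch~\cite{JP06} raised the question of approximability. Rathod, Bin Masood and Natarajan~\cite{RBN17} obtained the factor $\frac{d+1}{d^2+d+1}$ for \MaxMM{} on simplicial $d$-complexes. Bauer and Rathod~\cite{BR19} proved that \MinMM{} is NP-hard to approximate within $O(n^{1-\epsilon})$ for $d\ge3$. For \MaxMM{} and $d\geq 2$, they showed that the factor $1-\frac1{4914}+\epsilon$ is NP-hard and that $1-\frac1{702}+\epsilon$ is hard under the unique games conjecture (UGC). Their open problems include \MinMM{} on $2$-complexes and stronger bounds for \MaxMM{} on regular cell complexes.

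In a later paper~\cite{BR21}, the same authors ruled out the factor $2^{\log^{1-\epsilon}n}$ for \MinMM{} on $2$-complexes unless $\NP\subseteq\QP$, and gave an $O(n/\log n)$-approximation. Their reduction starts from minimum-weight satisfiability of monotone circuits; see~\cite{GLRZ26} for a recent account of that problem. The parameterized complexity of Morse matching is studied in~\cite{BLPS16,BR21,PV26}.

Our proofs draw on several earlier ideas. Burton et al.~\cite{BLPS16} related erasability to systems of implications, and our gadget in Section~\ref{sec:min} is a variant of the modified dunce hats of~\cite{BR19,BR21}. Umans~\cite{Um99} and Ta-Shma, Umans and Zuckerman~\cite{TUZ07} used dispersers to create gaps for circuits that compute monotone functions but may contain negations. Marx~\cite{Ma13} created gaps for monotone circuits by taking a conjunction over a perfect hash family. Our amplification adapts the polynomial argument of Balister, Bollob\'as, Lee and Narayanan for line percolation~\cite{BBLN18}. Section~\ref{sec:regular} uses the graph product technique of Chalermsook, Laekhanukit and Nanongkai~\cite{CLN13}.

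\subsection{Our contributions}

In Section~\ref{sec:min} we prove that \MinMM{} on contractible simplicial $2$-complexes has no polynomial-time approximation within
\[
 O\!\left(n/2^{C\sqrt{\log n\log\log n}}\right)
\]
for some constant $C$, unless $\NP\subseteq\SUBEXP$ (Theorem~\ref{thm:min}). This exceeds every factor $n^{1-\epsilon}$, and it holds one dimension lower than the result of~\cite{BR19}. Under the assumption $\NP\not\subseteq\QP$ used in~\cite{BR21}, we rule out $O(n/2^{(\log n)^{1/2+\epsilon}})$. The reduction is deterministic and does not use the PCP theorem.

In Section~\ref{sec:max} we turn to \MaxMM. On simplicial $2$-complexes, the factor $1-\frac1{324}+\epsilon$ is NP-hard and the factor $1-\frac7{324}+\epsilon$ is UGC-hard (Theorem~\ref{thm:max}). On regular cell complexes, we give an $n^{-1/2}$-approximation and prove that the exponent is optimal unless $\mathrm P=\NP$, even in dimension two (Theorem~\ref{thm:regular}). This answers the last question of~\cite{BR19}.

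\section{Background and Preliminaries}

We write $[m]=\{1,\dots,m\}$, and logarithms are to base $2$. The class $\QP$ is deterministic time $2^{(\log N)^{O(1)}}$ on inputs of length $N$, and $\SUBEXP=\bigcap_{\epsilon>0}\mathrm{DTIME}(2^{N^\epsilon})$. Both are closed under polynomial-time reductions.

\subsection{Discrete Morse theory and Erasability}

A \emph{regular cell complex} is a CW complex whose characteristic maps are embeddings. Simplicial complexes are examples. A \emph{facet} of a cell is a face of codimension one. Consider a set of disjoint pairs $(\sigma,\tau)$, with $\sigma$ a facet of $\tau$. Its \emph{pair digraph} has an arc $(\sigma,\tau)\to(\sigma',\tau')$ whenever $\sigma'\ne\sigma$ is a facet of $\tau$. The set is a \emph{Morse matching} if this digraph is acyclic.

Let $\K$ be a simplicial $2$-complex. A \emph{removal sequence} removes all triangles of $\K$, one at a time. Each triangle is either \emph{collapsed} through an edge lying in no other remaining triangle, or \emph{deleted}. We write $\er(\K)$ for the least possible number of deletions.

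The collapses of a removal sequence form a Morse matching, since all arcs of the pair digraph point forward in time. Conversely, the edge--triangle pairs of a Morse matching give a removal sequence: delete the unmatched triangles, and then collapse the others in a topological order of the pair digraph.

\begin{lem}\label{lem:er}
If $\K$ is a contractible simplicial $2$-complex, then $\crit(\K)=2\er(\K)+1$.
\end{lem}
\begin{proof}
Let a Morse matching have $m_i$ critical $i$-simplices. Since $m_0-m_1+m_2=1$, their total number is $2(m_0+m_2)-1\ge2\er(\K)+1$. For equality, take an optimal removal sequence with the deletions performed first. Deleting triangles and performing elementary collapses preserve connectivity, so the unmatched edges form a connected spanning graph. Choose a rooted spanning tree in it and match each non-root vertex with the edge to its parent. This gives $m_0=1$ and $m_2=\er(\K)$.
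\end{proof}

\subsection{Horn systems}

A \emph{Horn system} $\HH$ consists of a finite set of \emph{atoms} and a list of \emph{rules} $B\to g$. The \emph{head} $g$ is an atom, and the \emph{body} $B$ is a possibly empty set of atoms not containing $g$. We require every atom to be the head of some rule. The \emph{size} of $\HH$ is the sum of $|B|+1$ over all rules.

A set of atoms is \emph{closed} if it contains the head of each rule whose body it contains. A set is \emph{generating} if repeated application of the rules derives all atoms from it. Equivalently, it lies in no proper closed set. We write $\gen(\HH)$ for the minimum size of a generating set. A system is \emph{normal} if every atom is the head of exactly two rules, which may have the same body.

\begin{lem}\label{lem:normal}
A Horn system can be made normal in polynomial time. This preserves $\gen$, removes no atom, and increases the size by at most a constant factor.
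\end{lem}
\begin{proof}
If an atom has only one rule, duplicate that rule. While an atom $g$ has more than two rules, introduce an atom $g'$, change the head of two of these rules to $g'$, and add $\{g'\}\to g$. This lowers the number of rules of $g$ by one and increases the size by two. A generating set remains generating after this step. Conversely, replacing $g'$ by $g$ in a generating set of the new system gives a generating set of the old one.
\end{proof}

\subsection{Circuits and dispersers}

The size $|\Lambda|$ of a circuit $\Lambda$ counts its inputs, gates and wires. A \emph{monotone} circuit has only AND and OR gates, of arbitrary fan-in; fan-in zero provides the constants. We identify an assignment to $M$ inputs with a subset of $[M]$.

\begin{thm}[Guruswami, Umans and Vadhan~\cite{GUV09}]\label{thm:guv}
For all positive integers $a,\ell$ with $2a\le\ell$, and $M=2^a$, there is a map $\Gamma\colon\{0,1\}^\ell\times[D]\to[M]$ with $D=\ell^{O(1)}$, uniformly computable in time $\ell^{O(1)}$, such that $|\Gamma(A\times[D])|\ge M/2$ for every $A\subseteq\{0,1\}^\ell$ with $|A|\ge M^2$.
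\end{thm}

This is their extractor with seed length $O(\log\ell)$, taken for min-entropy $2a$, output length $a$ and error $1/2$.

\subsection{Acyclic subgraphs and independent sets}

An \emph{oriented degree-3 graph} is an orientation of a simple graph of maximum degree at most $3$. For a digraph $G$, let $\mas(G)$ be the largest number of arcs in an acyclic subgraph. A \emph{feedback vertex set} is a set of vertices meeting every directed cycle, and $\fvs(G)$ is the minimum size of such a set. We use the following known results.

\begin{thm}[{\cite{Ne01,GMR08}, in the form stated in \cite[Section~2]{BR19}}]\label{thm:newman}
For every $\epsilon>0$, approximating the maximum acyclic subgraph of an oriented degree-3 graph within $1-\frac1{126}+\epsilon$ is NP-hard, and within $1-\frac1{18}+\epsilon$ is UGC-hard.
\end{thm}

\begin{thm}[Hanauer, Brandenburg and Auer~\cite{HBA13}]\label{thm:hba}
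An oriented degree-3 graph with $\nu$ vertices can be made acyclic by deleting at most $\nu/3$ arcs.
\end{thm}

\begin{thm}[Zuckerman~\cite{Zu07}]\label{thm:zuck}
For every $\epsilon>0$, it is NP-hard to approximate the independence number of a graph with $\nu$ vertices within a factor of $\nu^{1-\epsilon}$.
\end{thm}

\section{Hardness of Approximation of Min-Morse Matching}\label{sec:min}

We reduce from satisfiability of a Boolean circuit $\Phi$ in three steps. First we build a monotone circuit on $M$ inputs. It accepts a very small set if $\Phi$ is satisfiable, and no set of size less than $M/2$ otherwise. This circuit is much larger than $M$, and its gap disappears if a single gate may be switched on. The second step repairs both defects by placing a copy of it on every axis-parallel line of the grid $[M]^r$. The third step realizes the resulting Horn system as a contractible $2$-complex of linear size.

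\subsection{A monotone circuit with a large gap}

Let $s$ be a power of two, let $2\le r\le s$, and put $M=s^r$. All implicit constants in this section are absolute unless stated otherwise.

\begin{lem}\label{lem:circuit}
Given a Boolean circuit $\Phi$ of size at most $s$, one can construct in time $M^{O(1)}$ a monotone circuit $\Lambda$ on $M$ inputs, whose output is an AND gate, such that:
\begin{enumerate}
\item[(i)] If $\Phi$ is satisfiable, then $\Lambda$ accepts a set of size $s^{O(1)}$.
\item[(ii)] If $\Phi$ is unsatisfiable, then $\Lambda$ rejects every set of size less than $M/2$.
\end{enumerate}
\end{lem}
\begin{proof}
Put $\ell=s^2$, so that $2\log M\le\ell$. Add unused inputs so that $\Phi$ has $\ell$ inputs, and take $\Gamma$ from Theorem~\ref{thm:guv}. Write $x[i\gets\beta]$ for the string $x$ with its $i$th bit replaced by $\beta$. For $S\subseteq[M]$ define
\begin{align*}
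A(S)&=\{x\in\{0,1\}^\ell : \Gamma(x,y)\in S\text{ for all }y\in[D]\},\\
A_0&=\{0^\ell\},\qquad
A_i=A(S)\cap\{x[i\gets\beta] : x\in A_{i-1},\ \beta\in\{0,1\}\}\quad(i\in[\ell]).
\end{align*}
On input $S$, the circuit will store the sets $A_i$ in hash tables. Choose a prime $p$ with $\ell M^4<p\le2\ell M^4$, and for $z\in\F_p$ let $h_z(x)=\sum_{j=1}^\ell x_jz^{j-1}\in\F_p$.

\emph{Registers.} A register is a family of wires $R=(R_{j,b})$ with $j\in[\ell]$ and $b\in\{0,1\}$. It \emph{contains} $x$ if $R_{j,x_j}=1$ for all $j$. It \emph{equals} $x$ if, in addition, its other wires are $0$. It is \emph{empty} if all its wires are $0$.

A Boolean circuit computing a predicate $F(x)$ yields a monotone circuit $[F]^+$ on a register, as follows. Push all negations to the inputs, replace $x_j$ by $R_{j,1}$ and $\neg x_j$ by $R_{j,0}$, and take the conjunction with $R_{1,0}\vee R_{1,1}$. The size grows by a constant factor. The value $[F]^+(R)$ is $F(x)$ if $R$ equals $x$, is at least $F(x)$ if $R$ contains $x$, and is $0$ if $R$ is empty.

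\emph{The circuit.} Fix $z\in\F_p$. We define registers $R^{i,u}$ for $0\le i\le\ell$ and $u\in\F_p$. The register $R^{0,0}$ equals $0^\ell$, and all other $R^{0,u}$ are empty. For $i\ge1$, with $S_v$ denoting the input that indicates $v\in S$, put
\begin{align*}
T^{i,u,\beta}&=\bigwedge_{y\in[D]}\ \bigvee_{v\in[M]}
 \Bigl(S_v\wedge\bigl[\Gamma(x[i\gets\beta],y)=v\bigr]^+(R^{i-1,u})\Bigr),\\
R^{i,u'}_{j,b}&=\bigvee_{u\in\F_p,\ \beta\in\{0,1\}}
 \Bigl(T^{i,u,\beta}\wedge\bigl[h_z(x[i\gets\beta])=u'\text{ and }x[i\gets\beta]_j=b\bigr]^+(R^{i-1,u})\Bigr).
\end{align*}
Each bracket is a predicate of $x$, with all other parameters fixed. Let $\Lambda_z=\bigvee_u[\Phi]^+(R^{\ell,u})$ and $\Lambda=\bigwedge_{z\in\F_p}\Lambda_z$. Each index ranges over $M^{O(1)}$ values, and each predicate has a circuit of size $s^{O(1)}$. The construction therefore takes time $M^{O(1)}$.

The registers have the following two properties.
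\begin{enumerate}
\item[(a)] For every $z$ and every $x\in A_i$, the register $R^{i,h_z(x)}$ contains $x$.
\item[(b)] Suppose that $h_z$ is injective on $A(S)$. If some $x\in A_i$ has $h_z(x)=u$, then $R^{i,u}$ equals $x$. Otherwise $R^{i,u}$ is empty.
\end{enumerate}
Both hold for $i=0$, and we proceed by induction. For (a), let $x'=x[i\gets\beta]\in A_i$ with $x\in A_{i-1}$, and put $u=h_z(x)$. Since $x'\in A(S)$, we have $T^{i,u,\beta}=1$. The terms indexed by $(u,\beta)$ then switch on all wires $R^{i,h_z(x')}_{j,x'_j}$. For (b), the induction hypothesis shows that $R^{i,u'}_{j,b}=1$ exactly when some $x'\in A_i$ satisfies $h_z(x')=u'$ and $x'_j=b$. Since $A_i\subseteq A(S)$, at most one string in $A_i$ has hash value $u'$.

\emph{Proof of (i).} Let $x$ satisfy $\Phi$, and write $x^{(i)}=x_1\cdots x_i0\cdots0$. Take
\[
S=\{\Gamma(x^{(i)},y) : i\in[\ell],\ y\in[D]\},
\]
so that $|S|\le\ell D=s^{O(1)}$. Then $x^{(i)}\in A_i$ for every $i$, and in particular $x\in A_\ell$. By (a), every $\Lambda_z$ accepts $S$.

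\emph{Proof of (ii).} If $|S|<M/2$, then $|A(S)|<M^2$ by Theorem~\ref{thm:guv}. Two distinct strings have the same hash value for fewer than $\ell$ choices of $z$. Since $p>\ell M^4$, some $h_z$ is injective on $A(S)$. By (b), the corresponding $\Lambda_z$ accepts only if a string in $A_\ell$ satisfies $\Phi$. Hence it rejects, and so does $\Lambda$.
\end{proof}

\subsection{Amplification on a grid}

A \emph{line} of $[M]^r$ is obtained by fixing all coordinates but one. The free coordinate identifies the line with $[M]$. There are $rM^{r-1}$ lines.

\begin{defn}[Grid system]
Let $\Lambda$ be the circuit of Lemma~\ref{lem:circuit}. For each line $\lambda$, take a copy of $\Lambda$ whose inputs are the points of $\lambda$, and denote its output gate by $o_\lambda$. The atoms of $\HH(\Lambda,r)$ are the points of $[M]^r$ and the gates of all copies. The rules are as follows.
\begin{enumerate}
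\item An AND gate $g$ with set of predecessors $B$ has the rule $B\to g$.
\item An OR gate $g$ has the rule $\{g'\}\to g$ for each predecessor $g'$.
\item There is a rule $\{o_\lambda\}\to g$ for each point $g$ of $\lambda$, and for each gate $g\ne o_\lambda$ of the copy on $\lambda$.
\end{enumerate}
\end{defn}

Every atom is the head of a rule. The system has at least $M^r$ atoms and size $O(rM^{r-1}|\Lambda|)$.

\begin{lem}\label{lem:grid}
\begin{enumerate}
\item[(i)] If $\Lambda$ accepts $P\subseteq[M]$, then $\gen(\HH(\Lambda,r))\le|P|^r$.
\item[(ii)] If $\Lambda$ rejects every set of size less than $M/2$, then $\gen(\HH(\Lambda,r))\ge(M/2)^{r-1}$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Start from $P^r$, and suppose that $[M]^{i-1}\times P^{r-i+1}$ has been derived. Every line $\lambda$ in direction $i$ inside $[M]^i\times P^{r-i}$ contains a derived copy of $P$. We can therefore derive $o_\lambda$, and then all points of $\lambda$. After $r$ rounds we have the whole grid. Since $\Lambda$ accepts $[M]$ by monotonicity, all output gates follow, and the third type of rule gives all remaining gates.

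(ii) Put $t=M/2$ and let $Z$ be a set of fewer than $t^{r-1}$ atoms. To each gate in $Z$ assign the line of its copy, and to each point in $Z$ assign any line through it. The real polynomials in $r$ variables of degree less than $t$ in each variable form a space of dimension $t^r$. Vanishing on a line imposes at most $t$ linear conditions. Since $t|Z|<t^r$, a nonzero polynomial $f$ in this space vanishes on all assigned lines.

Call a line \emph{null} if $f$ vanishes on all of it. On any other line, $f$ has fewer than $t$ zeros. Let $Y$ consist of
\begin{itemize}
\item the zeros of $f$ in $[M]^r$,
\item all gates of the copies on null lines, and
\item for each non-null line, the gates of its copy that evaluate to $1$ when the input is the set of zeros of $f$ on that line.
\end{itemize}
The rules belonging to a null line have their heads in $Y$. On a non-null line $\lambda$, the set $Y$ respects the first two types of rules by definition. It respects the third type because $o_\lambda\notin Y$. Hence $Y$ is closed, and it contains $Z$.

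A nonzero polynomial of degree less than $M$ in each variable does not vanish on all of $[M]^r$. Thus $Y$ misses a point, and $Z$ is not generating.
\end{proof}

\subsection{From Horn systems to contractible complexes}

We first describe a gadget $\D$ with two inputs and $p\ge0$ outputs. Take an outer cycle $w_0,w_1,\dots,w_8$ with $w_0=w_8=\ast$. Take an inner cycle consisting of the path $z_1,\dots,z_8$ followed by the path
\[
\Pi=(z_8,o_1,y_1,\dots,o_p,y_p,z_1),
\]
and take a central vertex $c$. The following triangles form a disk bounded by the outer cycle:
\begin{align*}
&\{w_{i-1},w_i,z_i\}\quad(1\le i\le8), &&\{w_i,z_i,z_{i+1}\}\quad(1\le i\le7),\\
&\{\ast\}\cup e\quad(e\text{ an edge of }\Pi), &&\{c\}\cup e\quad(e\text{ an edge of the inner cycle}).
\end{align*}
We obtain $\D$ by identifying boundary vertices and edges according to
\[
(w_0,w_1,\dots,w_8)=(\ast,\,t,\,q,\,t',\,q,\,t,\,q,\,t',\,\ast).
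\]
Every non-boundary simplex contains an interior vertex, and the neighbors of each interior vertex remain distinct. Hence $\D$ is a simplicial complex and no further simplices are identified. We call $\ast t$ and $\ast t'$ the \emph{input edges}, and $\ast o_1,\dots,\ast o_p$ the \emph{output edges}. The interior edges of the disk other than the output edges are \emph{private}.

\begin{lem}\label{lem:gadget}
The gadget $\D$ has $O(p+1)$ simplices and the following properties.
\begin{enumerate}
\item[(i)] It is contractible, and the vertices $t,t',o_1,\dots,o_p$ are pairwise nonadjacent.
\item[(ii)] Each input edge lies in one triangle. Every other edge lies in at least two.
\item[(iii)] Once any triangle has been removed, all others can be collapsed through private edges.
\end{enumerate}
\end{lem}
\begin{proof}
The gadget is a disk attached to the cycle $\ast,t,q,t'$ by a map of degree one, so it is contractible. Nonadjacency is visible from the list of triangles. Interior edges lie in exactly two triangles, and $tq$ and $qt'$ lie in three each. This proves (i) and (ii).

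For (iii), join two triangles if they share a private edge. The triangles containing $c$ form a cycle in this graph. Each triangle $\{w_i,z_i,z_{i+1}\}$ or $\{\ast\}\cup e$ is adjacent to one of them. Each $\{w_{i-1},w_i,z_i\}$ is adjacent to some $\{w_j,z_j,z_{j+1}\}$. The graph is thus connected, and we collapse along a spanning tree rooted at the removed triangle.
\end{proof}

Given a normal Horn system $\HH$, we construct $\K(\HH)$ as follows.
\begin{enumerate}
\item Start with a star with center $\ast$ and one edge $e_\rho$ for each rule $\rho$.
\item For each atom $g$, take a gadget $\D_g$ with one output for each rule whose body contains $g$.
\item Identify the input edges of $\D_g$ with the edges of the two rules with head $g$. Identify its output edges with the edges of the rules whose bodies contain $g$. All identifications preserve $\ast$.
\end{enumerate}
No head belongs to its own body, so each gadget embeds. By Lemma~\ref{lem:gadget}(i), the simplices of $\D_g$ spanned by shared vertices form a substar. In particular, $\K(\HH)$ is a simplicial complex, and the private edges of a gadget lie in no other gadget. The size of $\K(\HH)$ is linear in that of $\HH$.

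\begin{lem}\label{lem:horn}
The complex $\K(\HH)$ is contractible, and $\crit(\K(\HH))=2\gen(\HH)+1$.
\end{lem}
\begin{proof}
Add the gadgets to the star one at a time. Each is contractible and meets the preceding union in a substar, which is contractible too. So the union stays contractible. By Lemma~\ref{lem:er}, it remains to show that $\er(\K(\HH))=\gen(\HH)$.

Let $Z$ be generating. For each $g\in Z$, delete one triangle of $\D_g$ and collapse the others. Then follow a derivation of the remaining atoms. When a rule $\rho$ derives a new atom $g$, the gadgets of its body have no triangles left. Hence $e_\rho$ lies in just one remaining triangle, which belongs to $\D_g$. Collapse this triangle, and then the rest of $\D_g$. This removal sequence has $|Z|$ deletions.

Conversely, given a removal sequence, let $Z$ be the set of atoms whose gadgets contain a deleted triangle. Order the atoms by the time at which their gadgets first lose a triangle. For $g\notin Z$, that triangle is collapsed through an input edge $e_\rho$, by Lemma~\ref{lem:gadget}(ii). Every gadget in the body of $\rho$ has triangles on $e_\rho$, so all atoms of that body precede $g$. By induction along the order, $Z$ is generating.
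\end{proof}

\subsection{Inapproximability results}

\begin{prop}\label{prop:gap}
There is a constant $c>0$ with the following property. Let $s$ be a power of two and $2\le r\le s$. From a Boolean circuit $\Phi$ of size at most $s$, one can construct in time $s^{O(r^2)}$ a contractible simplicial $2$-complex $\K$ with $n$ simplices, where $s^{r^2}\le n\le s^{r^2+cr}$, such that:
\begin{enumerate}
\item[(i)] If $\Phi$ is satisfiable, then $\crit(\K)\le s^{cr}$.
\item[(ii)] If $\Phi$ is unsatisfiable, then $\crit(\K)\ge n/s^{cr}$.
\end{enumerate}
\end{prop}
\begin{proof}
Take $\Lambda$ from Lemma~\ref{lem:circuit}, normalize $\HH(\Lambda,r)$ by Lemma~\ref{lem:normal}, and let $\K$ be the associated complex. With $M=s^r$, we have
\[
s^{r^2}=M^r\le n\le O(rM^{r-1}|\Lambda|)\le s^{r^2+O(r)}.
\]
Now apply Lemmas~\ref{lem:grid} and~\ref{lem:horn}. If $\Phi$ is satisfiable, then $\crit(\K)\le s^{O(r)}$. Otherwise,
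\[
\crit(\K)\ge(M/2)^{r-1}\ge s^{r^2-2r}\ge n/s^{O(r)}.\qedhere
\]
\end{proof}

\begin{thm}\label{thm:min}
Consider polynomial-time algorithms for \MinMM{} on contractible simplicial $2$-complexes with $n$ simplices.
\begin{enumerate}
\item[(i)] Unless $\NP\subseteq\SUBEXP$, there is a constant $C$ for which no algorithm has approximation factor $O\bigl(n/2^{C\sqrt{\log n\log\log n}}\bigr)$.
\item[(ii)] Unless $\NP\subseteq\QP$, no algorithm has approximation factor $O\bigl(n/2^{(\log n)^{1/2+\epsilon}}\bigr)$, for any $\epsilon>0$.
\end{enumerate}
\end{thm}
\begin{proof}
Given $\Phi$, round its size up to a power of two $s$, which we may assume to be large. An algorithm whose factor is less than $n/s^{2cr}$ on the complex of Proposition~\ref{prop:gap} decides satisfiability. Indeed, it returns fewer than $n/s^{cr}$ critical simplices exactly when $\Phi$ is satisfiable. The total running time is $2^{O(r^2\log s)}$, where the implicit constant depends on the algorithm. Since $\log n\ge r^2\log s$, we have
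\begin{equation}\label{eq:loss}
s^{2cr}\le2^{2c\sqrt{\log n\,\log s}}.
\end{equation}

(i) Suppose that an algorithm exists for every $C$. Fix $0<\delta<1$ and take $r=\lceil s^\delta\rceil$. Then $\log n\ge s^{2\delta}$, so $\log s\le(\log\log n)/(2\delta)$. By~\eqref{eq:loss}, the algorithm for any $C>c\sqrt{2/\delta}$ decides satisfiability in time $2^{O(s^{2\delta}\log s)}$. As $\delta$ is arbitrary, $\NP\subseteq\SUBEXP$.

(ii) Take $r=\lceil(\log s)^{1/\epsilon}\rceil$. Then $\log s\le(\log n)^\epsilon$, and the exponent in~\eqref{eq:loss} is at most $2c(\log n)^{1/2+\epsilon/2}$. An algorithm with the stated factor would decide satisfiability in time $2^{(\log s)^{O(1/\epsilon)}}$.
\end{proof}

For a constant $r>2c/\epsilon$, the reduction runs in polynomial time and $s^{2cr}\le n^{2c/r}$. So the same proposition also excludes the factor $O(n^{1-\epsilon})$ on these complexes under $\mathrm P\ne\NP$.

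\section{Hardness of Approximation for Max-Morse Matching}\label{sec:max}

For simplicial complexes we start, as in~\cite{BR19}, from the maximum acyclic subgraph problem. The constant obtained depends on how many pairs each gadget contributes. We keep this number small by leaving the gadgets with unwanted free edges, which we call \emph{frozen}. We then overlay many copies of the complex so that frozen edges and vertices become a negligible part of it. Regular cell complexes are treated in Section~\ref{sec:regular}.

\subsection{Structural properties of the reduction}

For a set $F$ of edges of a simplicial $2$-complex $\K$, let $\mu(\K,F)$ be the maximum size of a Morse matching that consists of edge--triangle pairs and uses no edge of $F$. Write $|\K|$ for the number of simplices of $\K$.

\begin{lem}\label{lem:share}
Suppose that $F$ is a forest, and let $q>|\K|$ be prime. In time polynomial in $q$, one can construct a simplicial $2$-complex $\K_q$ such that:
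\begin{enumerate}
\item[(i)] $\mu(\K_q)\ge q^4\mu(\K,F)$.
\item[(ii)] From a Morse matching on $\K_q$ with $m$ pairs, one can efficiently obtain a Morse matching on $\K$ with at least $m/q^4-|\K|/q$ edge--triangle pairs, none of which uses $F$.
\end{enumerate}
\end{lem}
\begin{proof}
We assign distinct $2$-dimensional subspaces $W_v\subseteq\F_q^4$ to the vertices so that, for $v\ne w$, we have $W_v\cap W_w\ne0$ exactly when $vw\in F$. View these subspaces as lines in projective $3$-space. Order the vertices so that each has at most one earlier neighbor in $F$, its parent.

For the next vertex, choose a point on its parent's line that lies on no other earlier line. If there is no parent, choose a point on no earlier line. This is possible because a line has $q+1$ points and there are at most $q-2$ earlier lines. There are $q^2+q+1$ lines through the chosen point. Each earlier line other than the parent's meets $q+1$ of them. Excluding these and the parent's line itself leaves a valid choice.

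For $\xi\in\F_q^4$, let $\K^\xi$ be the copy of $\K$ in which the vertex $v$ is named $(v,\xi+W_v)$. Put $\K_q=\bigcup_\xi\K^\xi$. The copies of an edge $vw$ in $\K^\xi$ and $\K^{\xi'}$ coincide exactly when $\xi-\xi'\in W_v\cap W_w$. Thus the $q^4$ copies of an edge outside $F$ are distinct. The same holds for triangles, since each has an edge outside $F$. In particular, an edge of $\K^\xi$ not coming from $F$ lies only in triangles of $\K^\xi$.

Repeating a matching that avoids $F$ in every copy therefore creates no arcs between different copies. This proves (i). A vertex or an edge of $F$ has at most $q^3$ copies, so at most $q^3|\K|$ pairs of a given matching involve such a simplex. Discard these pairs. Each remaining pair belongs to a unique $\K^\xi$, and the copy with the most pairs gives (ii).
\end{proof}

\begin{lem}\label{lem:contract}
From an oriented degree-3 graph $G$, one can compute in polynomial time a possibly empty digraph $H=(V,A)$, without loops or parallel arcs, with the following properties.
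\begin{enumerate}
\item[(i)] All outdegrees are at least $2$, and $|A|\le\frac67\mas(G)$.
\item[(ii)] A feedback vertex set of $H$ of size $\fvs(H)+e$ can be efficiently converted into an acyclic subgraph of $G$ with at least $\mas(G)-e$ arcs.
\end{enumerate}
\end{lem}
\begin{proof}
Begin with the line digraph of $G$. Its vertices are the arcs of $G$, and each $uv$ points to each $vw$. Its feedback vertex sets are the complements of the acyclic arc sets of $G$. Apply the first applicable one of the following standard reductions~\cite{LL88} for as long as possible, merging parallel arcs when they arise.
\begin{enumerate}
\item If a vertex has a loop, put it into the solution and delete it.
\item Delete a vertex of indegree or outdegree $0$.
\item If a vertex has a unique outgoing arc or a unique incoming arc, contract it into the other end of that arc.
\end{enumerate}
In the third case, every cycle through the vertex also passes through that neighbor, so the optimum is unchanged. In all cases, solutions lift with the same additive error. This gives (ii), and the final digraph $H$ has all indegrees and outdegrees at least $2$.

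Let $\nu_3$ be the number of vertices of degree $3$ in $G$, and consider
\[
\Psi=\sum_v\bigl(\max\{0,\deg^+(v)-1\}+\max\{0,\deg^-(v)-1\}\bigr).
\]
In the line digraph, $\Psi$ counts the vertices of $G$ with indegree and outdegree $(1,2)$ or $(2,1)$, so $\Psi\le\nu_3$. Deletions do not increase $\Psi$. Contracting the unique outgoing arc $vw$ of $v$ leaves the other outdegrees unchanged and gives $w$ indegree $\deg^-(v)+\deg^-(w)-1$. This preserves $\Psi$, and the case of a unique incoming arc is symmetric. In $H$ we have $\Psi=2(|A|-|V|)\ge|A|$. Hence $|A|\le\nu_3$.

Finally, discard the isolated vertices of $G$ and apply Theorem~\ref{thm:hba}. This gives
\[
\mas(G)\ge\sum_v\Bigl(\frac{\deg(v)}2-\frac13\Bigr)\ge\frac76\nu_3.\qedhere
\]
\end{proof}

We associate a complex $\K(H)$ with a nonempty digraph $H$ as in Lemma~\ref{lem:contract}.
\begin{enumerate}
\item For each $v\in V$, list its out-neighbors as $w_1,\dots,w_p$, in such a way that the unordered pairs $\{v,w_1\}$ are distinct for distinct $v$. This is possible by Hall's theorem: each vertex has at least two candidate pairs, and each pair is a candidate for at most two vertices.
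\item Take the vertices of $H$ and one further vertex $\ast$. For each $v$, put $x_0=v$ and add new vertices $x_1,\dots,x_p$. The \emph{strip} of $v$ consists of the triangles
\[
\{\ast,x_{j-1},w_j\},\qquad\{x_{j-1},w_j,x_j\},\qquad\{\ast,w_j,x_j\}\qquad(j=1,\dots,p).
\]
\item Let $\K(H)$ be the union of the strips with all their faces. Let $F$ consist of the edges of the paths $x_0,x_1,\dots,x_p,\ast$.
\end{enumerate}
These paths meet only at $\ast$, so $F$ is a tree. The complex has $3|A|$ triangles.

\begin{lem}\label{lem:strip}
We have $\mu(\K(H),F)=3|A|-\fvs(H)$. Moreover, a Morse matching with $m$ edge--triangle pairs avoiding $F$ efficiently yields a feedback vertex set of size at most $3|A|-m$.
\end{lem}
\begin{proof}
Consecutive triangles of a strip, in the order listed, share an edge $x_{j-1}w_j$, $w_jx_j$ or $\ast x_j$. This edge is outside $F$ and lies in no other triangle of $\K(H)$; for $x_0w_1$ this follows from step~1. Once a strip loses a triangle, the rest of it can therefore be collapsed.

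The other edges of the strip outside $F$ are $\ast v$, which lies in one of its triangles, and the edges $\ast w_j$, each of which lies in two. Outside the strip of $v$, the edge $\ast v$ lies precisely in the strips of the in-neighbors of $v$.

Given a feedback vertex set $Z$, delete one triangle from the strip of each $v\in Z$ and collapse the rest of that strip. Then collapse the other strips in a topological order of $H-Z$, starting each at its edge $\ast v$. This produces $3|A|-|Z|$ pairs.

Conversely, take the removal sequence of a matching that avoids $F$, and let $Z$ consist of the vertices whose strips contain a deleted triangle. For $v\notin Z$, the first triangle removed from its strip must be collapsed through $\ast v$. The strips of all in-neighbors of $v$ have therefore lost a triangle earlier. Hence $H-Z$ is acyclic.
\end{proof}

\subsection{Inapproximability results}

\begin{thm}\label{thm:max}
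For every $\epsilon>0$, approximating \MaxMM{} on simplicial $2$-complexes within $1-\frac1{324}+\epsilon$ is NP-hard, and within $1-\frac7{324}+\epsilon$ is UGC-hard.
\end{thm}
\begin{proof}
Suppose that we have a $(1-\delta)$-approximation for \MaxMM. Given an oriented degree-3 graph $G$ with at least one arc, compute $H$. If $H$ is empty, Lemma~\ref{lem:contract} gives an optimal acyclic subgraph. Otherwise put $\K=\K(H)$, let $q$ be the least prime exceeding both $|\K|$ and $|\K|/\epsilon$, and run the algorithm on $\K_q$.

Lemma~\ref{lem:share} gives a matching on $\K$ with at least $(1-\delta)\mu(\K,F)-\epsilon$ edge--triangle pairs avoiding $F$. By Lemma~\ref{lem:strip}, we obtain a feedback vertex set of size at most $\fvs(H)+3\delta|A|+\epsilon$. By Lemma~\ref{lem:contract}, this yields an acyclic subgraph of $G$ with at least
\[
\Bigl(1-\frac{18}7\delta-\epsilon\Bigr)\mas(G)
\]
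arcs. For $\delta=\frac1{324}-\epsilon$, the factor exceeds $1-\frac1{126}+\epsilon$. For $\delta=\frac7{324}-\epsilon$, it exceeds $1-\frac1{18}+\epsilon$. Theorem~\ref{thm:newman} completes the proof.
\end{proof}

\subsection{Regular cell complexes}\label{sec:regular}

In a regular cell complex, a cell of fixed dimension can have many facets. This makes pairs more likely to conflict, but the boundary of such a cell supplies many pairs itself.

\begin{lem}\label{lem:alg}
For a regular cell complex $\K$ of any dimension, a Morse matching with at least $\sqrt{\mu(\K)/2}$ pairs can be found in polynomial time.
\end{lem}
\begin{proof}
We may assume that $\dim\K\ge1$. Let $\Delta\ge2$ be the largest number of facets of a cell. We compute two Morse matchings.

As in~\cite{RBN17}, the first starts from a maximum matching in the Hasse diagram, which has at least $\mu(\K)$ pairs. Its pair digraph has outdegrees at most $\Delta-1$. Repeatedly select a remaining pair and remove it together with its out-neighbors. Arcs among selected pairs can only point to earlier selections. We obtain a Morse matching with at least $\mu(\K)/\Delta$ pairs.

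The second matching has $\Delta-1$ pairs. For $\Delta=2$, take any single pair. Otherwise, let $\tau$ be a cell with $\Delta$ facets. Its boundary is a regular cell decomposition of a sphere of dimension at least $1$. Hence each codimension-two face of $\tau$ lies in exactly two facets of $\tau$, and these faces connect the facets into a connected graph. Choose a rooted spanning tree of this graph, and match each non-root facet with the face joining it to its parent. All arcs of the pair digraph go from parents to children, so it is acyclic.

The larger matching has at least $\sqrt{\mu(\K)(\Delta-1)/\Delta}\ge\sqrt{\mu(\K)/2}$ pairs.
\end{proof}

For the lower bound, let $G$ be a simple graph with $\nu\ge3$ vertices and independence number $\alpha$, and let $t\ge1$. Put $U=V(G)^t$ and $u=|U|$. For $x,y\in U$, write $x\sim y$ if $x_iy_i$ is an edge of $G$ for some $i$. A subset of $U$ is independent for $\sim$ exactly when all its coordinate projections are independent in $G$. The largest such subset thus has size $\alpha^t$. We construct a complex $\K(G,t)$ as follows.
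\begin{enumerate}
\item Take a cycle with $u$ edges $e_y^0$, indexed by $y\in U$.
\item For each $y\in U$, add edges $e_y^1,\dots,e_y^u$ parallel to $e_y^0$.
\item For each $x\in U$ and $j\in[u]$, attach a $2$-cell $f_x^j$ once around the cycle. At position $y$, its boundary uses $e_y^j$ if $y=x$ or $y\sim x$, and uses $e_y^0$ otherwise.
\end{enumerate}
Every attaching curve is a simple cycle, so $\K(G,t)$ is a regular $2$-complex. It has $n=2u^2+2u\le3u^2$ cells.

\begin{lem}\label{lem:product}
We have $u\alpha^t\le\mu(\K(G,t))\le u(\alpha^t+t\nu+2)$.
\end{lem}
\begin{proof}
If $I\subseteq U$ is independent, the pair digraph of $\{(e_x^j,f_x^j):x\in I,\ j\in[u]\}$ has no arcs. This gives the lower bound.

Now consider any Morse matching. At most $2u$ pairs involve a vertex or an edge $e_y^0$. All other pairs have the form $(e_y^j,f_x^j)$. Fix $j$. The indices $x$ of the pairs with $y=x$ form an independent set, since two adjacent indices would give a directed cycle of length two. There are thus at most $\alpha^t$ such pairs.

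Label each pair with $y\ne x$ by $(i,x_i)$, for some $i$ such that $x_iy_i$ is an edge of $G$. If two pairs $(e_y^j,f_x^j)$ and $(e_{y'}^j,f_{x'}^j)$ have the same label, then $y'\sim x$ and $y\sim x'$. This again gives a directed cycle of length two. The labels are therefore distinct, and there are at most $t\nu$ of these pairs. Summing over $j$ gives the upper bound.
\end{proof}

\begin{thm}\label{thm:regular}
\MaxMM{} has a polynomial-time $n^{-1/2}$-approximation on regular cell complexes of arbitrary dimension with $n$ cells. For every $0<\epsilon\le\frac12$, approximating it within $n^{-1/2+\epsilon}$ is NP-hard, even on regular $2$-complexes.
\end{thm}
\begin{proof}
Since $2\mu(\K)\le n$, Lemma~\ref{lem:alg} provides at least $\mu(\K)/\sqrt n$ pairs.

For hardness, put $t=\lceil2/\epsilon\rceil$ and suppose that an $n^{-1/2+\epsilon}$-approximation returns $m$ pairs on $\K(G,t)$. Define
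\[
\widetilde\alpha=\Bigl(\frac{m}{u(t\nu+3)}\Bigr)^{1/t}.
\]
The upper bound in Lemma~\ref{lem:product} gives $\widetilde\alpha\le\alpha$. The lower bound and $n\le3u^2$ give, for large $\nu$,
\[
(\alpha/\widetilde\alpha)^t\le(t\nu+3)\,n^{1/2-\epsilon}\le2(t\nu+3)\,u^{1-2\epsilon}\le\nu^{2+t(1-2\epsilon)}\le\nu^{t(1-\epsilon)}.
\]
Thus $\widetilde\alpha$ approximates $\alpha$ within $\nu^{1-\epsilon}$, which is NP-hard by Theorem~\ref{thm:zuck}.
\end{proof}

\section{Conclusion \& Discussion}

Both Morse matching problems are considerably harder in dimension two than the earlier bounds indicate. For \MaxMM{} on regular cell complexes, the exponent $1/2$ is optimal. Our two results for simplicial complexes do not match the known algorithms.

For \MinMM{} on $2$-complexes, a gap of $2^{O(\sqrt{\log n\log\log n})}$ remains between Theorem~\ref{thm:min} and the $O(n/\log n)$-approximation of~\cite{BR21}. We have not been able to decide whether hardness holds for a factor $n/(\log n)^{O(1)}$. Our construction loses $s^{O(r)}$ through the size of the generating set and $M^{O(1)}$ through the circuit on each line. Balancing these losses produces the square root, so another choice of parameters will not remove it.

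For \MaxMM{} on simplicial $2$-complexes, we have no reason to believe that the constants in Theorem~\ref{thm:max} are optimal, and the exact threshold is open. The complexes in Theorem~\ref{thm:regular} have many parallel edges. It would be interesting to find the correct exponent when any two closed cells are required to be disjoint or to meet in a single closed cell.

\begin{thebibliography}{99}

\bibitem{BBLN18} P.~Balister, B.~Bollob\'as, J.~Lee and B.~Narayanan. Line percolation. \emph{Random Structures \& Algorithms} 52, 2018. arXiv:1403.6851.

\bibitem{BR19} U.~Bauer and A.~Rathod. Hardness of approximation for Morse matching. In \emph{Proc.\ SODA}, 2663--2674, 2019. arXiv:1801.08380.

\bibitem{BR21} U.~Bauer and A.~Rathod. Parameterized inapproximability of Morse matching. arXiv:2109.04529, 2021.

\bibitem{BLPS16} B.~A. Burton, T.~Lewiner, J.~Paix\~ao and J.~Spreer. Parameterized complexity of discrete Morse theory. \emph{ACM Transactions on Mathematical Software} 42, 2016.

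\bibitem{CLN13} P.~Chalermsook, B.~Laekhanukit and D.~Nanongkai. Graph products revisited: tight approximation hardness of induced matching, poset dimension and more. In \emph{Proc.\ SODA}, 2013.

\bibitem{Ch00} M.~K. Chari. On discrete Morse functions and combinatorial decompositions. \emph{Discrete Mathematics} 217, 2000.

\bibitem{EG96} \"O.~E\u{g}ecio\u{g}lu and T.~F. Gonzalez. A computationally intractable problem on simplicial complexes. \emph{Computational Geometry} 6, 1996.

\bibitem{Fo98} R.~Forman. Morse theory for cell complexes. \emph{Advances in Mathematics} 134, 1998.

\bibitem{GLRZ26} V.~Guruswami, B.~Lin, X.~Ren and X.~Zheng. On the approximability of parameterized minimum monotone satisfying assignment. arXiv:2607.06852, 2026.

\bibitem{GMR08} V.~Guruswami, R.~Manokaran and P.~Raghavendra. Beating the random ordering is hard: inapproximability of maximum acyclic subgraph. In \emph{Proc.\ FOCS}, 2008.

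\bibitem{GUV09} V.~Guruswami, C.~Umans and S.~Vadhan. Unbalanced expanders and randomness extractors from Parvaresh--Vardy codes. \emph{Journal of the ACM} 56, 2009.

\bibitem{HBA13} K.~Hanauer, F.~J. Brandenburg and C.~Auer. Tight upper bounds for minimum feedback arc sets of regular graphs. In \emph{Proc.\ WG}, 2013.

\bibitem{JP06} M.~Joswig and M.~E. Pfetsch. Computing optimal Morse matchings. \emph{SIAM Journal on Discrete Mathematics} 20, 2006.

\bibitem{LL88} H.~Levy and D.~W. Low. A contraction algorithm for finding small cycle cutsets. \emph{Journal of Algorithms} 9, 1988.

\bibitem{Ma13} D.~Marx. Completely inapproximable monotone and antimonotone parameterized problems. \emph{Journal of Computer and System Sciences} 79, 2013.

\bibitem{MN13} K.~Mischaikow and V.~Nanda. Morse theory for filtrations and efficient computation of persistent homology. \emph{Discrete \& Computational Geometry} 50, 2013.

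\bibitem{Ne01} A.~Newman. The maximum acyclic subgraph problem and degree-3 graphs. In \emph{Proc.\ APPROX}, 2001.

\bibitem{PV26} G.~Philip and E.~R. V{\aa}gset. ETH-tight complexity of optimal Morse matching on bounded-treewidth complexes. arXiv:2603.05406, 2026.

\bibitem{RBN17} A.~Rathod, T.~Bin Masood and V.~Natarajan. Approximation algorithms for Max Morse Matching. \emph{Computational Geometry} 61, 2017.

\bibitem{TUZ07} A.~Ta-Shma, C.~Umans and D.~Zuckerman. Lossless condensers, unbalanced expanders, and extractors. \emph{Combinatorica} 27, 2007.

\bibitem{Um99} C.~Umans. Hardness of approximating $\Sigma_2^p$ minimization problems. In \emph{Proc.\ FOCS}, 1999.

\bibitem{Zu07} D.~Zuckerman. Linear degree extractors and the inapproximability of Max Clique and Chromatic Number. \emph{Theory of Computing} 3, 103--128, 2007.

\end{thebibliography}

\end{document}
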